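\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}

\title{Off-the-grid tensor decomposition up to the parameter-counting limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to a constant factor, how many random rank-one terms can be recovered from their sum by tensor nuclear norm minimization. For tensors of order $p\geq 3$ in dimension $d$, symmetric or not, recovery is exact and stable up to rank $c\,d^{p-1}$, and it is impossible above rank $d^{p-1}$. For $p=3$ this raises the best previous bound from $d^{3/2}/\mathrm{polylog}(d)$ to $c\,d^2$. It also shows that the components remain identifiable under inverse-polynomial noise far beyond the rank $d^{p/2}$ at which earlier robust guarantees stop. In the non-symmetric case we further prove that $rd+\sqrt r\,d^{p/2}$ random entries are, up to logarithmic factors, necessary and sufficient for this method to recover a decomposition of rank $r$. The proof treats the decomposition as a sparse measure and builds a nondegenerate dual certificate by a golfing scheme. The new ingredient is that the residual of the scheme contracts as a Lipschitz function of the components. This gives square-root cancellation between components, uniformly over the domain.
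\end{abstract}

\section{Introduction}

A tensor of order three or more can have a unique decomposition into rank-one terms even when the number of terms greatly exceeds the dimension. The method of moments for latent variable models relies on this fact. Since moments are only known approximately, it needs uniqueness that survives noise. Exact uniqueness holds generically up to a constant fraction of the rank allowed by counting parameters, but robust statements are only available for much smaller ranks. We close this gap for random components, by viewing decomposition as a super-resolution problem.

\subsection{Tensor decomposition using the nuclear norm}

\paragraph{Observation model.}
Fix $p\geq3$ and write $\phi(x)=x^1\otimes\cdots\otimes x^p$. We consider
\[
T=\sum_{i=1}^r\lambda_i\psi_i\in(\RR^d)^{\otimes p},\qquad \lambda_i>0,
\]
where the $\psi_i$ belong to a set $\Aa$ of unit-norm \emph{atoms}. There are two models.
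\begin{itemize}
\item In the \emph{general model}, $\Aa=\{\phi(x): x^1,\dots,x^p\in\mathbb S^{d-1}\}$ and $\psi_i=\phi(a_i)$. The vectors $a_i^k$ are independent and uniform on $\mathbb S^{d-1}$.
\item In the \emph{symmetric model}, $\Aa=\{\pm x^{\otimes p}:x\in\mathbb S^{d-1}\}$ and $\psi_i=\sigma_iy_i^{\otimes p}$. The $y_i$ are independent and uniform on $\mathbb S^{d-1}$, and the $\sigma_i$ are arbitrary deterministic signs.
\end{itemize}
The weights $\lambda_i$ are arbitrary and may depend on the atoms. We observe the entries of $T$ on a set $\Omega\subset[d]^p$. Either $\Omega=[d]^p$, or each entry belongs to $\Omega$ independently with probability $m/d^p$, independently of the atoms.

\paragraph{Nuclear norm minimization.}
A \emph{decomposition} is a finite sum $T'=\sum_j\lambda'_j\psi'_j$ with $\lambda'_j>0$ and $\psi'_j\in\Aa$. We identify it with the measure $\sum_j\lambda'_j\delta_{\psi'_j}$. We study the convex problem
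\begin{equation}\label{eq:P}\tag{$\mathcal P_\Omega$}
\min\Big\{\sum_j\lambda'_j\ :\ T'=\sum_j\lambda'_j\psi'_j\text{ agrees with }T\text{ on }\Omega\Big\}.
\end{equation}
With full observations its value is the nuclear norm of $T$. We say that \eqref{eq:P} \emph{succeeds} if $\sum_i\lambda_i\delta_{\psi_i}$ is its only solution. The question is for which $r$ and $m$ it succeeds.

\subsection{Previous works}

Kruskal's criterion \cite{Kr} gives uniqueness for ranks linear in $d$. Algebraic geometry gives generic uniqueness up to rank of order $d^{p-1}$ \cite{CO,BCO}, but without a polynomial bound on the sensitivity to noise. Bhaskara, Charikar and Vijayaraghavan \cite{BCV} made Kruskal's theorem robust. The lack of a robust counterpart to the algebraic results is discussed in \cite{BCV,Vi}. For random components and $p=3$, sum-of-squares algorithms reach rank $d^{3/2}/\mathrm{polylog}(d)$ \cite{GM,MSS}. All the robust recovery guarantees that we know of stop at rank $d^{p/2}$, and Wein \cite{We} gave evidence that polynomial-time algorithms cannot go further.

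The super-resolution view of \eqref{eq:P} is due to Tang and Shah \cite{TS} and to Li, Prater, Shen and Tang \cite{LPST}. The latter proved success for $p=3$ and $r\leq d^{17/16}/\mathrm{polylog}(d)$. The closest work to ours is that of Kivva and Potechin \cite{KP}, who reached $r\leq d^{3/2}/\mathrm{polylog}(d)$. To our knowledge this is the best bound so far, and the behaviour of \eqref{eq:P} between ranks $d^{3/2}$ and $d^2$ was open.

For partial observations and $p=3$, Yuan and Zhang \cite{YZ} used a golfing scheme to show that the nuclear norm completes incoherent tensors of multilinear rank $r\leq d$ from $\sqrt r\,d^{3/2}+r^2d$ entries, up to logarithms. A semidefinite relaxation succeeds with $rd^{3/2}\,\mathrm{polylog}(d)$ entries for orthogonal \cite{PS} or random \cite{KP} components. For matrices, even the optimal logarithmic factor has recently been obtained \cite{Ha,Yan}.

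\subsection{Contributions}

\begin{thm}[Main result, informal]\label{thm:informal}
In both models, if $r\leq c\,d^{p-1}$, then \eqref{eq:P} with full observations succeeds with high probability, for all weights at once. Noise of Euclidean norm $\eta$ changes the recovered components by $O(\sqrt r\,\eta)$. If $r>d^{p-1}$, it fails almost surely. In the general model, the number of random entries that it needs is $rd+\sqrt r\,d^{p/2}$, up to logarithmic factors.
\end{thm}

Our starting point is the method of Poon, Keriven and Peyr\'e \cite{PKP} for off-the-grid compressed sensing. Following \cite{CFG}, they interpolate values and gradients using the covariance kernel. They expand the interpolant in a Neumann series, use a fresh batch of measurements for each term as in the golfing scheme \cite{Gr}, and then correct the final residual. Here the kernel is $K(x,x')=\prod_k\dotp{x^k}{x'^k}$, and the Fisher metric that it induces is the usual metric on a product of spheres.

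The analysis in \cite{PKP} requires the \emph{absolute} interactions between spikes to have a small sum. In our setting $\sum_{j\neq i}|K(a_i,a_j)|$ is of order $r/d^{p/2}$, so beyond rank $d^{p/2}$ one must exploit cancellation. Fresh measurements do not provide it, because every residual depends on every component. We instead measure the residual in a norm that includes its derivative with respect to the components. An inequality of Maurey and Pisier turns a bound on this derivative into cancellation, and the cancellation in turn bounds the derivative of the next residual.

These results concern identifiability, and they do not give an efficient algorithm. The tensor nuclear norm is NP-hard in general \cite{FL}, whereas the programs of \cite{PS,KP} run in polynomial time. Also, our stability bound compares the true decomposition with those of nearly the same or smaller total weight. This restriction disappears for positive decompositions of even order.

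\paragraph{Outline of the paper.}
Section~\ref{sec:ex} gives examples. Section~\ref{sec:cert} reduces stability to the existence of a certificate. Section~\ref{sec:main} states the main theorem and its converse, and Section~\ref{sec:proof} constructs the certificate. Concentration estimates are in the appendices.

\paragraph{Notations.}
The norm $\norm\cdot$ is Euclidean for vectors and tensors, and is the operator norm for matrices and linear maps. For a tensor $W$, we put $W(x)=\dotp W{\phi(x)}$, and $\norm W_\infty$ is the supremum of $|W(x)|$ over unit vectors $x^k$. The largest absolute coordinate is $\norm\cdot_{\max}$, and $\circ$ is the entrywise product of matrices. For a random variable $Y$, we write $\M_s(Y)=(\EE|Y|^s)^{1/s}$. The constants $c,C$ and those hidden in $\lesssim$ depend only on $p$.

\section{Examples}\label{sec:ex}

The following statements are consequences of Theorem~\ref{thm:main} and of the certificate built in its proof. They hold with high probability for $r\leq c\,d^{p-1}$.

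\paragraph{Noisy decomposition.}
Suppose that we know $\tilde T$ with $\norm{\tilde T-T}\leq\eta$. Choose a decomposition $T'$ of least total weight subject to $\norm{T'-\tilde T}\leq\eta$. Its weight is at most $\sum_i\lambda_i$. By \eqref{eq:stab}, its mass concentrates near the true atoms, and the terms near $\psi_i$ sum to $\lambda_i\psi_i$ up to an error $C\sqrt r\,\eta$. The rank need not be known.

\paragraph{Moment tensors of even order.}
Let $p$ be even and $T=\sum_i\lambda_iy_i^{\otimes p}$. The total weight of any $T'=\sum_jz_j^{\otimes p}$ equals $\dotp{T'}{\Id^{\otimes p/2}}$, so it exceeds that of $T$ by at most $d^{p/4}\norm{T'-T}$. The right side of \eqref{eq:stab} is therefore at most
\[
\eta'=C(\sqrt r+d^{p/4})\norm{T'-T}.
\]
Suppose that $T'$ has $r$ terms and $\eta'<\min_i\lambda_i$. Then every cluster in \eqref{eq:stab} is nonempty, and so contains exactly one term. After reordering,
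\[
\Big(\sum_i\norm{z_i^{\otimes p}-\lambda_iy_i^{\otimes p}}^2\Big)^{1/2}\leq\eta'.
\]
This is robust uniqueness with no condition on the vectors $z_j\in\RR^d$. For fourth moments it holds up to rank $c\,d^3$.

\paragraph{Zeros of nonnegative forms.}
In the same setting, the certificate $Q$ gives a nonnegative form $\norm x^p-Q(x,\dots,x)$ whose zeros on the sphere are exactly the points $\pm y_i$. In contrast, a nonzero sum of squares of degree $p$ cannot vanish at $\binom{d+p/2-1}{p/2}$ generic points.

\paragraph{Completion of third-order tensors.}
In the general model with $p=3$ and $r\geq d$, it is enough to observe $rd\,\mathrm{polylog}(d)$ entries. Up to logarithms, this is the number of parameters.

\section{Stability and nondegenerate certificates}\label{sec:cert}

\subsection{The geometry of the atoms}

Put $\Delta(\psi)=\min_i\norm{\psi-\psi_i}$. Let $\Tt_i$ be the span of $\psi_i$ and of the tangent space to $\Aa$ at $\psi_i$, and let $P_i$ be the orthogonal projector onto $\Tt_i$. The unit-speed geodesics starting from $\psi_i=\pm a^1\otimes\cdots\otimes a^p$ are
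\[
\gamma(s)=\pm\bigotimes_k\big(\cos(\theta_ks)\,a^k+\sin(\theta_ks)\,h^k\big),\qquad \theta_k\geq0,\quad\sum_k\theta_k^2=1,
\]
where $h^k$ is a unit vector orthogonal to $a^k$. In the symmetric model all the factors are equal. Since $\dotp{\gamma(s)}{\psi_i}=\prod_k\cos(\theta_ks)$,
\begin{equation}\label{eq:geo}
\tfrac23s^2\leq\norm{\gamma(s)-\psi_i}^2\leq s^2\qquad(0\leq s\leq1).
\end{equation}
An atom with $\dotp\psi{\psi_i}>0$ equals some $\gamma(s)$ with all $\theta_ks\leq\pi/2$, and the distance to $\psi_i$ increases along this arc. Taylor's formula thus gives
\begin{equation}\label{eq:normal}
\norm{(\Id-P_i)\psi}\lesssim\norm{\psi-\psi_i}^2\qquad(\psi\in\Aa),
\end{equation}
the bound being trivial for distant atoms.

\subsection{Nondegenerate certificates}

\begin{defn}
A tensor $Q$ is a \emph{$c_0$-nondegenerate certificate} if $\dotp Q{\psi_i}=1$ for all $i$, and $\dotp Q\psi\leq1-c_0\Delta(\psi)^2$ for all $\psi\in\Aa$.
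\end{defn}

The next statement is the usual stability argument for sparse measures; compare \cite{ADG,PKP}. Given a decomposition $T'$, assign each term to a nearest atom $\psi_i$, and let $T_i'$ be the sum of the terms assigned to $\psi_i$.

\begin{prop}\label{prop:stab}
Suppose that there is a $c$-nondegenerate certificate with $\norm Q\lesssim\sqrt r$, and that
\begin{equation}\label{eq:frame}
\sum_i\norm{Y_i}^2\lesssim\Big\|\sum_iY_i\Big\|^2\qquad\text{for all }Y_i\in\Tt_i.
\end{equation}
Then, for all weights $\lambda_i>0$ and every decomposition $T'$,
\begin{equation}\label{eq:stab}
\sum_j\lambda'_j\Delta(\psi'_j)^2+\Big(\sum_i\norm{T'_i-\lambda_i\psi_i}^2\Big)^{1/2}\leq C\sqrt r\,\norm{T'-T}+C\Big(\sum_j\lambda'_j-\sum_i\lambda_i\Big)_+.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal E$ be the first sum in \eqref{eq:stab}. The required bound on $\mathcal E$ follows from
\begin{equation}\label{eq:dual}
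\sum_i\lambda_i+\dotp Q{T'-T}=\dotp Q{T'}\leq\sum_j\lambda_j'-c\,\mathcal E .
\end{equation}
By \eqref{eq:normal}, $\sum_i\norm{(\Id-P_i)T_i'}\lesssim\mathcal E$. Hence the tensors $Y_i=P_iT_i'-\lambda_i\psi_i$ satisfy $\norm{\sum_iY_i}\leq\norm{T'-T}+C\mathcal E$. Now apply \eqref{eq:frame} and add back the terms $(\Id-P_i)T'_i$.
\end{proof}

Once the interpolation conditions hold exactly, it is enough to prove nondegeneracy up to a small additive error.

\begin{lem}\label{lem:upgrade}
For all $c_0,C_0>0$ there is $\eta=\eta(p,c_0,C_0)>0$ with the following property. Suppose that $\norm{\psi_i-\psi_j}\geq1$ for $i\neq j$, that $\norm Q_\infty\leq C_0$, and that each $\psi_i$ is a critical point of $\dotp Q\cdot$ on $\Aa$ with value $1$. If $\dotp Q\psi\leq1-c_0\Delta(\psi)^2+\eta$ on $\Aa$, then $Q$ is $(c_0/3)$-nondegenerate.
\end{lem}

\begin{proof}
Along a geodesic from $\psi_i$, the function $f(s)=\dotp Q{\gamma(s)}$ satisfies $|f(s)-1-\beta s^2|\leq C_1s^3$, where $\beta=f''(0)/2$ and $C_1=C_1(p,C_0)$. Put $s_0=\min(1/2,c_0/(9C_1))$ and $\eta=c_0s_0^2/9$. For $s\leq s_0$ we have $\Delta(\gamma(s))=\norm{\gamma(s)-\psi_i}$. The hypothesis at $s_0$ and \eqref{eq:geo} give $\beta\leq-4c_0/9$. Hence
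\[
f(s)\leq1-c_0s^2/3\leq1-c_0\Delta(\gamma(s))^2/3\qquad(s\leq s_0).
\]
An atom that lies on none of these arcs has $\Delta^2\geq2s_0^2/3$. For such an atom $\eta\leq c_0\Delta^2/6$, and the hypothesis gives the claim directly.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
For each $p\geq3$ there are $c,C,\gamma>0$ such that the following holds when $r\leq c\,d^{p-1}$.
\begin{enumerate}
\item[(i)] In either model, with probability at least $1-e^{-c\log^2d}$, inequality \eqref{eq:stab} holds for all weights and all decompositions $T'$. In particular, \eqref{eq:P} succeeds with full observations.
\item[(ii)] In the general model, if $(rd+\sqrt r\,d^{p/2})\log^\gamma d\leq m\leq d^p$, then with probability at least $1-e^{-c\log^2d}$, problem \eqref{eq:P} succeeds for all weights.
\end{enumerate}
\end{thm}

The converse is elementary.

\begin{prop}\label{prop:converse}
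In either model, if $r>d^{p-1}$, then almost surely \eqref{eq:P} fails for all weights. In the general model with random entries, the probability of success is at most $m/\max(rd,\sqrt r\,d^{p/2})$.
\end{prop}

\begin{proof}
Success does not depend on the weights. Indeed, let $\mu'\neq\mu$ be a feasible measure that is no heavier than the true measure $\mu$. If $\tilde\mu$ has the same support as $\mu$, then $\tilde\mu+t(\mu'-\mu)$ is such a competitor for $\tilde\mu$ when $t>0$ is small.

Fix $\Omega$ with $|\Omega|<rd$. The map $(\lambda_i,\psi_i)_i\mapsto T|_\Omega$ is analytic on a manifold of dimension at least $rd$. Outside a closed null set it has locally constant rank, with fibres of positive dimension. Each fibre contains at most $r!$ points of success, so these points form a null set by Fubini's theorem. This proves the first claim. With Markov's inequality for $|\Omega|$, it also gives the bound $m/(rd)$.

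Finally, take unit weights in the general model. Writing each observed entry as a multiple of a coordinate atom gives a feasible decomposition. Its expected weight is $\EE\sum_{\omega\in\Omega}|T_\omega|\leq m\sqrt r\,d^{-p/2}$. Success requires this weight to be at least $r$, and Markov's inequality concludes.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We work in a slightly more general setting, which will also cover the symmetric model. Let $\Xx=\prod_{k=1}^p\mathbb S^{d_k-1}$ with $d\leq d_k\leq2d$, and let $a_1,\dots,a_r$ be independent and uniform on $\Xx$. When entries are sampled, we take $d_k=d$. Put $D=d^{p-1}$.

We use a small parameter $\ep\in(0,1/8]$, which is fixed at the end as a function of $p$. \emph{Implicit constants do not depend on $\ep$.} We assume that $r\leq\delta D$, with $\delta=\delta(p,\ep)\leq\ep^2$ small, and that $d$ is large in terms of $p$ and $\ep$. Smaller $d$ are excluded by decreasing $c$ in the theorem.

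The values to be interpolated are $w_i=w(a_i^0)$. Here the $a_i^0$ are further independent uniform points on a unit sphere in dimension at least $d$, and $w$ is a $C$-Lipschitz function with $|w-1|\leq\ep$. For the general model, $w\equiv1$.

For $x\in\Xx$, write
\[
t_{ik}=\dotp{a_i^k}{x^k},\qquad\tau=1/\log d,\qquad I(x)=\{i:\max_k|t_{ik}|>\tau\}.
\]
Fix an $\ep$-net of each sphere, of size at most $(3/\ep)^{d_k}$, and let $\mathcal N$ be the product of these nets.

\begin{thm}\label{thm:golf}
Suppose that $\Omega$ is full, or is as in Theorem~\ref{thm:main}(ii). With probability at least $1-Ce^{-\log^2d}$, the restrictions of the $\phi(a_i)$ to $\Omega$ are linearly independent, and there is a tensor $Q$ supported on $\Omega$ such that:
\begin{enumerate}
\item[(i)] the gradient of $Q(x)$ with respect to $x^k\in\RR^{d_k}$ at $a_i$ is $w_ia_i^k$, for all $i,k$;
\item[(ii)] $\norm Q_\infty\lesssim1$, and $\norm Q\lesssim\sqrt r$ if $\Omega$ is full;
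\item[(iii)] $|Q(x)-\sum_{i\in I}K(a_i,x)|\lesssim\sqrt\ep$ whenever $x\in\mathcal N$, $I\supset I(x)$ and $|I|\leq\log^3d$.
\end{enumerate}
\end{thm}

\paragraph{Outline of the proof.}
Step 1 proves cancellation in kernel expansions whose coefficients depend on the $a_i$ in a Lipschitz way. Step 2 uses it to show that the golfing scheme contracts. Step 3 corrects the last residual and proves Theorem~\ref{thm:golf}. Steps 4 and 5 deduce Theorem~\ref{thm:main} in the two models.

\subsection{Preliminaries}

Let $S_i^kW\in\RR^{d_k}$ be the contraction of $W$ against all the factors of $a_i$ except the $k$th. Put $S_i=(S_i^k)_k$ and $S=(S_i)_i$. Regarding $a_i$ as a concatenated vector, condition (i) reads $S_iQ=w_ia_i$. Define
\[
N_i=\Id-\frac{p-1}{p^2}a_ia_i^\top,\qquad N=\mathrm{diag}(N_i),\qquad G=SS^*-\mathrm{diag}(S_iS_i^*).
\]
The operator $S_i^*S_i$ equals $p$ on $\phi(a_i)$, equals $1$ on the rest of $\Tt_i$, and vanishes on $\Tt_i^\perp$. Also $S_i^*a_i=p\,\phi(a_i)$. Therefore
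\begin{equation}\label{eq:alg}
\norm N\leq1,\qquad S_i^*N_iS_i=P_i,\qquad S_i^*N_ia_i=\phi(a_i),\qquad S_iS_i^*N_i=\Id\ \text{ on }\mathrm{Im}\,S_i .
\end{equation}
For $B\subsetneq[p]$, let $A_B$ be the matrix with columns $\bigotimes_{k\in B}a_i^k$. By convention, $A_\emptyset$ is a row of ones. Let $\chi(t)=\max(-\tau,\min(t,\tau))$. The next lemma is proved in Appendix~\ref{app:good}.

\begin{lem}\label{lem:good}
There is an event $\Gg$, depending only on $a_1,\dots,a_r$ and of probability at least $1-Ce^{-\log^6d}$, on which:
\begin{enumerate}
\item[(a)] $\norm{A_B}\lesssim1+\sqrt{r/d^{|B|}}$ for all $B\subsetneq[p]$, and $\norm S\lesssim1$;
\item[(b)] $\norm G\leq\ep$;
\item[(c)] $\norm{a_i^k}_{\max}$ and $|\dotp{a_i^k}{a_j^k}|$ are at most $d^{-1/2}\log^4d$, for all $k$ and $i\neq j$;
\item[(d)] $\sum_i\prod_{k\neq b}\chi(t_{ik})^2\leq\ep^2$ for all $x\in\Xx$ and $b\in[p]$.
\end{enumerate}
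\end{lem}

By (c) and Gershgorin's theorem, on $\Gg$ we have
\begin{equation}\label{eq:bessel}
\sum_{i\in I}t_{ik}^2\leq1+\ep\quad\text{whenever }|I|\leq\log^3d,\qquad\text{and hence}\quad|I(x)|\leq2p\log^2d.
\end{equation}

\paragraph{Admissible fields.}
A \emph{field} is a Lipschitz function $v=(v_i^k)_{i\in[r],k\in[p]}$ of the points $(a_i^0,a_i)_i$, with $v_i^k\in\RR^{d_k}$. It may also depend on sampled index sets that are independent of these points. We write $\partial$ for the differential and $\EE_a$ for the expectation with respect to the points alone.

\begin{defn}
A field is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] permuting the points permutes the $v_i$ in the same way;
\item[(A2)] if $\varsigma_i^k$ are signs such that $\prod_{k=1}^p\varsigma_i^k$ does not depend on $i$, then replacing each $a_i^k$ by $\varsigma_i^ka_i^k$ replaces $v_i^k$ by $\varsigma_i^kv_i^k$;
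\item[(A3)] $\norm v+\norm{\partial v}\leq e^{\log^3d}$ almost surely.
\end{enumerate}
With $q=\log^2d$ and $\vartheta=e^{-\log^3d}$, its size is
\[
[v]=\M_q\big(\max_i\norm{v_i}\big)+\ep\,\M_q\big(\norm{\partial v}\big)+\vartheta .
\]
\end{defn}

If a random variable is bounded by $d^Ce^{\log^3d}$, then $\Gg^c$ contributes at most $\vartheta^2$ to its $\M_q$ norm. This is smaller than $[v]$ by a factor exceeding any power of $d$. We therefore use Lemma~\ref{lem:good} inside such norms without further comment.

\subsection{Step 1: cancellation for admissible fields}

Let $z$ be either $a$ itself, or $a$ with the vectors $(a_i^b)_i$ of a single mode $b$ replaced by $(v_i^b)_i$, where $v$ is admissible. For $B\subsetneq[p]$, let $Z_B$ be the matrix with columns $\bigotimes_{k\in B}z_i^k$, and let $\nu_B$ be its largest column norm. Let $\Gamma_B$ be $Z_B^\top Z_B$ with its diagonal set to zero. We abbreviate $Z_{\{k\}}$ as $z^k$.

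\begin{lem}\label{lem:gram}
For every $r\leq D$, $\emptyset\neq B\subsetneq[p]$ and $1\leq s\leq\sqrt d$,
\[
\M_s(\norm{\Gamma_B})\lesssim\frac1{\sqrt d}\sum_{k\in B}\M_s\Big(\norm{Z_B}\,\norm{\partial z^k}\,\big(\norm{Z_{B\setminus k}}+d^{1/4}\nu_{B\setminus k}\big)\Big).
\]
Consequently,
\begin{equation}\label{eq:rec}
\M_{2s}(\norm{Z_B})\leq\M_{2s}(\nu_B)+\frac C{\sqrt d}\sum_{k\in B}\M_{2s}\Big(\norm{\partial z^k}\,\big(\norm{Z_{B\setminus k}}+d^{1/4}\nu_{B\setminus k}\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Flip two factors of $a_i$, one in $B$ and one outside $B$. By (A2), this changes the sign of $(\Gamma_B)_{ij}$. Thus $\EE_a\Gamma_B=0$, and Lemma~\ref{lem:MP} reduces the problem to bounding the derivative of $\Gamma_B$ in a standard Gaussian direction.

This derivative is the sum over $k\in B$ of $((\dot z^k)^\top z^k)\circ\Gamma_{B'}$ and its transpose, where $B'=B\setminus k$. Condition on the points and on the sampled sets. Then $\dot z^k$ is a centered Gaussian matrix whose covariance is at most $\norm{\partial z^k}^2\Id$. By Jensen's inequality we may replace it by $\norm{\partial z^k}g$, where $g$ has independent standard Gaussian entries. It remains to bound
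\[
X=(g^\top z^k)\circ\Gamma_{B'},
\]
for which we use \eqref{eq:bbvh}.

The rows of $X$ are independent, so $\EE XX^\top$ is diagonal. Since at most one mode has columns of norm different from one, its entries satisfy
\[
\sum_j(\Gamma_{B'})_{ij}^2\norm{z_j^k}^2\leq\nu_B^2\norm{Z_{B'}}^2\leq\norm{Z_B}^2\norm{Z_{B'}}^2.
\]
Next, $\EE X^\top X=\Gamma_{B'}^2\circ((z^k)^\top z^k)$. With $H=Z_{B'}^\top Z_{B'}$, we have $\Gamma_{B'}^2\preceq2\norm H(H+\mathrm{diag}\,H)$. The Schur product theorem then gives
\begin{equation}\label{eq:schur}
\big\|\Gamma_{B'}^2\circ((z^k)^\top z^k)\big\|\leq4\norm{Z_{B'}}^2\norm{Z_B}^2 .
\end{equation}
Finally, the covariance of row $i$ has norm
\[
\sup_{\norm y=1}\sum_j(\Gamma_{B'})_{ij}^2\dotp{z_j^k}y^2\leq\nu_{B'}^2\norm{Z_B}^2.
\]
Thus \eqref{eq:bbvh} gives $\M_s(\norm X)\lesssim\norm{Z_B}(\norm{Z_{B'}}+d^{1/4}\nu_{B'})$, which proves the first claim. The second follows from $\norm{Z_B}^2\leq\nu_B^2+\norm{\Gamma_B}$, by applying Cauchy--Schwarz and solving the resulting quadratic inequality.
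\end{proof}

Let $U_v$ be the linear map $h\mapsto(\partial S^*[h])\,v$. It is the derivative of $S^*v$ when the coefficients $v$ are held fixed.

\begin{prop}\label{prop:cancel}
For every admissible field, $\M_q(\norm{U_v})+\M_q(\norm{S^*v}_\infty)\lesssim[v]$.
\end{prop}

\begin{proof}
Fix $b$, let $z$ be obtained by replacing $a^b$ with $v^b$, and put $L=[v]/\ep$. For $b\in B\subsetneq[p]$, write $\zeta_B=\M_q(\norm{Z_B})$. By \eqref{eq:rec} and Lemma~\ref{lem:good}(a),
\[
\zeta_B\lesssim[v]+L\Big(\sqrt{r/d^{|B|}}+d^{-1/4}\Big)+\frac1{\sqrt d}\sum_{k\in B\setminus b}\zeta_{B\setminus k}.
\]
By induction on $|B|$, the last sum is absorbed by the other terms. Since $r/D\leq\ep^2$ and $d^{-1/4}\leq\ep$,
\begin{equation}\label{eq:zeta}
\zeta_{[p]\setminus k}\lesssim[v]\qquad(k\neq b).
\end{equation}
The tensor $U_vh$ is a sum over pairs $b\neq k$ of tensors that unfold to $h^kZ_{[p]\setminus k}^\top$. So \eqref{eq:zeta} gives the bound on $U_v$.

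Next, $(S^*v)(x)=\sum_bW^b(x)$, where $W^b(x)=\sum_i\dotp{v_i^b}{x^b}\prod_{k\neq b}t_{ik}$. By multilinearity, $\norm{W^b}_\infty$ is at most twice the maximum of $|W^b|$ over a fixed net with $e^{Cd}$ points. For $x$ in this net, put
\[
F_x=\sum_i\dotp{v_i^b}{x^b}\prod_{k\neq b}\chi(t_{ik}).
\]
Only indices in $I(x)$ contribute to $W^b(x)-F_x$. There are at least two modes $k\neq b$, so Cauchy--Schwarz and \eqref{eq:bessel} give $|W^b(x)-F_x|\leq4\max_i\norm{v_i}$ on $\Gg$.

Flipping mode $b$ of all the points changes the sign of $F_x$, so $\EE_aF_x=0$. By Lemma~\ref{lem:good}(d), on $\Gg$ and for every $x$,
\[
\norm{\partial F_x}\leq\ep\norm{\partial v}+\sum_{k\neq b}\norm{Z_{[p]\setminus k}}.
\]
Now \eqref{eq:max} and \eqref{eq:zeta} yield $\M_q(\max_x|F_x|)\lesssim[v]$.
\end{proof}

\subsection{Step 2: the golfing scheme}

Let $J=\lceil3p\log d\rceil$. If $\Omega$ is full, put $R_1=\dots=R_J=\Id$. Otherwise, let $\rho=m/(Jd^p)$ and draw independent sets $\Omega_1,\dots,\Omega_J$, each containing every entry independently with probability $\rho$. They can be coupled with $\Omega$ so that their union lies in $\Omega$. Let $R_\ell$ be $1/\rho$ times the coordinate projector onto $\Omega_\ell$. The following lemma is proved in Appendix~\ref{app:sampling}, and is trivial for full observations.

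\begin{lem}\label{lem:sampling}
Let $R$ be one of the $R_\ell$, and let $\gamma$ be large enough. Conditionally on any configuration in $\Gg$, we have $\M_q(\norm{S(R-\Id)S^*})\leq\ep$. If $v$ is an admissible field that does not depend on $R$, then
\[
\M_q\big(\norm{(R-\Id)S^*v}_\infty\big)+\M_q\big(\norm{S(R-\Id)U_v}\big)\leq\ep[v].
\]
\end{lem}

Starting from $u_{(0)}=(w_ia_i)_i$ and $Q_0=0$, define
\[
Q_\ell=Q_{\ell-1}+R_\ell S^*Nu_{(\ell-1)},\qquad u_{(\ell)}=u_{(0)}-SQ_\ell .
\]
All residuals lie in $\Vv=\prod_i\mathrm{Im}\,S_i$, because $a_i=S_i\phi(a_i)$. By \eqref{eq:alg},
\begin{equation}\label{eq:res}
u_{(\ell)}=-G_\ell Nu_{(\ell-1)},\qquad G_\ell=G+S(R_\ell-\Id)S^*=SR_\ell S^*-\mathrm{diag}(S_iS_i^*).
\end{equation}

The fields $u_{(\ell)}$ and $Nu_{(\ell)}$ are admissible. Property (A1) is clear. For (A2), let $\Sigma$ be the diagonal operator of the signs. The sign change turns $S$ into $\pm\Sigma S$ and $N$ into $\Sigma N\Sigma$, so it turns $u_{(\ell)}$ into $\Sigma u_{(\ell)}$. For (A3), each step multiplies $\norm u+\norm{\partial u}$ by at most $d^C$, and $J\lesssim\log d$.

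\begin{lem}[Contraction]\label{lem:contract}
For $1\leq\ell\leq J$, we have $[u_{(\ell)}]\leq C\ep[u_{(\ell-1)}]+\vartheta$.
\end{lem}

\begin{proof}
Put $v=Nu_{(\ell-1)}$ and $u=u_{(\ell)}$. Since $N_i$ depends only on $a_i$, we have $[v]\lesssim[u_{(\ell-1)}]$. Differentiating \eqref{eq:res} gives
\[
-\partial u[h]=G_\ell\,\partial v[h]+(\partial S[h])R_\ell S^*v+SR_\ell U_vh-\big(\partial(S_iS_i^*)[h]\,v_i\big)_i .
\]
For any tensor $W$, multilinearity gives $\norm{(\partial S[h])W}\lesssim\norm W_\infty\norm h$. Therefore
\[
\norm{\partial u}\lesssim\norm{G_\ell}\norm{\partial v}+\norm{R_\ell S^*v}_\infty+\norm{SR_\ell U_v}+\max_i\norm{v_i}.
\]
In the first term we integrate over $R_\ell$ first. Lemmas~\ref{lem:good} and~\ref{lem:sampling} and Proposition~\ref{prop:cancel} then give
\begin{equation}\label{eq:du}
\M_q(\norm{\partial u})\lesssim[v].
\end{equation}

By (A1), $\EE_a\norm{u_i}\leq(\EE_a\norm u^2/r)^{1/2}$ for every $i$. Moreover $\norm u/\sqrt r\leq\norm{G_\ell}\max_i\norm{v_i}$. Applying \eqref{eq:max} to the functions $\norm{u_i}$, we get
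\[
\M_q\big(\max_i\norm{u_i}\big)\lesssim\M_q\big(\norm{G_\ell}\max_i\norm{v_i}\big)+\sqrt{q/d}\;\M_q(\norm{\partial u})\lesssim\ep[v].
\]
Adding $\ep$ times \eqref{eq:du} proves the lemma.
\end{proof}

For $\ep$ small enough, it follows that $[u_{(\ell)}]\lesssim\ep e^{-\ell}$ for $1\leq\ell\leq J$. Put $T_0=\sum_i\phi(a_i)=S^*Na$. The fields $a$ and $u_{(0)}-a$ are admissible, with $[a]\lesssim1$ and $[u_{(0)}-a]\lesssim\ep$. Since
\[
Q_J-T_0=S^*N(u_{(0)}-a)+(R_1-\Id)S^*Nu_{(0)}+\sum_{\ell=2}^JR_\ell S^*Nu_{(\ell-1)},
\]
Proposition~\ref{prop:cancel} and Lemma~\ref{lem:sampling} give
\begin{equation}\label{eq:approx}
\M_q(\norm{T_0}_\infty)\lesssim1,\qquad\M_q(\norm{Q_J-T_0}_\infty)\lesssim\ep,\qquad\M_q(\norm{u_{(J)}})\lesssim d^{-2p}.
\end{equation}

\subsection{Step 3: exact interpolation}

A random variable exceeds $e$ times its $\M_q$ norm with probability at most $e^{-q}$. So with probability at least $1-Ce^{-q}$, the event $\Gg$ holds, the three bounds in \eqref{eq:approx} hold pointwise, and $\norm{G_1}\leq4\ep\leq1/2$.

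The operator $SR_1S^*N$ maps $\Vv$ to itself and equals $\Id+G_1N$ there. It is therefore invertible on $\Vv$, with an inverse of norm at most $2$. Set
\[
Q=Q_J+R_1S^*N(\Id+G_1N)^{-1}u_{(J)} .
\]
This tensor is supported on $\Omega$ and satisfies $SQ=u_{(0)}$, which is (i). The correction has Euclidean norm at most $Cd^{-2p}/\rho\lesssim d^{-p}$, where $\rho=1$ for full observations. Hence $\norm{Q-T_0}_\infty\lesssim\ep$. If $\Omega$ is full, then \eqref{eq:res} gives $\norm{u_{(\ell)}}\lesssim\ep^\ell\sqrt r$, so $\norm Q\lesssim\sqrt r$. This proves (ii).

If $\sum_i\beta_i\phi(a_i)=S^*N(\beta_ia_i)_i$ vanishes on $\Omega$, then $SR_1S^*N$ annihilates $(\beta_ia_i)_i\in\Vv$. Thus $\beta=0$, which is the claimed linear independence.

For (iii), put $F_x=\sum_i\prod_k\chi(t_{ik})$. This variable is centered, and $\norm{\partial F_x}\leq\sqrt p\,\ep$ on $\Gg$ by Lemma~\ref{lem:good}(d). By \eqref{eq:max}, outside a further event of probability $e^{-q}$,
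\[
\max_{x\in\mathcal N}|F_x|\lesssim\ep\sqrt{\log(3/\ep)}\lesssim\sqrt\ep .
\]
For $I$ as in (iii),
\[
T_0(x)-\sum_{i\in I}K(a_i,x)=F_x-\sum_{i\in I}\prod_k\chi(t_{ik}).
\]
The last sum is at most $\tau(1+\ep)$ in absolute value, by \eqref{eq:bessel} and $p\geq3$. This completes the proof of Theorem~\ref{thm:golf}. \qed

\subsection{Step 4: nondegeneracy in the general model}

Take $w\equiv1$. For any atom $\psi$, put $\kappa=\max_i\dotp\psi{\psi_i}_+\in[0,1]$. Then $\Delta(\psi)^2\leq4(1-\kappa)$, and so
\begin{equation}\label{eq:kappa}
\kappa^{1-2/p}\leq\kappa^{1/3}\leq1-\tfrac13(1-\kappa)\leq1-\tfrac1{12}\Delta(\psi)^2 .
\end{equation}
Let $\psi=\phi(x)$ with $x\in\mathcal N$. The arithmetic-geometric mean inequality and \eqref{eq:bessel} give
\[
\sum_{i\in I(x)}K(a_i,x)\leq\kappa^{1-2/p}\sum_{i\in I(x)}\frac1p\sum_kt_{ik}^2\leq(1+\ep)\,\kappa^{1-2/p}.
\]
By Theorem~\ref{thm:golf}(iii), $Q(x)\leq1-\Delta(\phi(x))^2/12+C\sqrt\ep$ on $\mathcal N$. Both sides are $C$-Lipschitz in $x$, so the inequality extends to $\Xx$ with a larger $C$. By (i), each $\psi_i$ is a critical point with value $1$, and by Lemma~\ref{lem:good}(c) the atoms are $1$-separated. For $\ep$ small enough, Lemma~\ref{lem:upgrade} shows that $Q$ is $\frac1{36}$-nondegenerate.

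To check \eqref{eq:frame}, write $Y_i=S_i^*v_i$ with $v_i=N_iS_iY_i$, so that $\norm{v_i}^2\leq p\norm{Y_i}^2$. Then
\begin{equation}\label{eq:frame2}
\Big\|\sum_iY_i\Big\|^2=\sum_i\norm{Y_i}^2+\dotp v{Gv}\geq(1-p\ep)\sum_i\norm{Y_i}^2 .
\end{equation}
Proposition~\ref{prop:stab} now gives Theorem~\ref{thm:main}(i) in the general model.

For Theorem~\ref{thm:main}(ii), let $T'$ be feasible with weight at most $\sum_i\lambda_i$. Since $Q$ is supported on $\Omega$, we have $\dotp Q{T'-T}=0$. By \eqref{eq:dual}, every atom of $T'$ is one of the $\psi_i$. Linear independence on $\Omega$ then identifies the weights.

\subsection{Step 5: the symmetric model}

Split the coordinates into $n=p+1$ blocks whose sizes differ by at most one. We can write $y_i=(\varrho_{ik}a_i^k)_{k\in[n]}$. Here the $a_i^k$ are independent uniform unit vectors in the blocks, and the $\varrho_{ik}$ are the block norms of an independent uniform vector $a_i^0\in\mathbb S^{d-1}$. We will add up $n$ certificates, one for each omitted block.

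\paragraph{Interpolation.}
For $b\in[n]$, let
\[
w^b(\varrho)=n^{1-p/2}\,\frac{1-p\varrho_b^2}{\prod_{k\neq b}\varrho_k}.
\]
This equals $1$ when all $\varrho_k=n^{-1/2}$. Compose it with the projection onto the cube $\max_k|\varrho_k-n^{-1/2}|\leq c\ep$. The result is a $C$-Lipschitz function of $a_i^0$ within $\ep$ of $1$. With probability at least $1-Cre^{-c\ep^2d}$, all the $\varrho_i$ already lie in this cube, and we assume so.

Apply Theorem~\ref{thm:golf} to the blocks $k\neq b$, with $\lfloor d/n\rfloor$ in place of $d$, with values $w^b$, and with one factor of the $i$th point multiplied by $\sigma_i$. The last change does not affect the law of the points. Use the same net in each block for all $b$, and call the resulting tensors $Q^b$. Let $Q$ be the symmetric tensor of the form
\[
f(x)=n^{p/2-1}\sum_{b=1}^nQ^b\big((x^k)_{k\neq b}\big),
\]
where the $x^k$ are the blocks of $x$. Then $\norm Q_\infty\lesssim1$ and $\norm Q\lesssim\sqrt r$. Block $k$ of $\nabla f(y_i)$ equals
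\[
\frac{\sigma_i}{\varrho_{ik}}\sum_{b\neq k}(1-p\varrho_{ib}^2)\,a_i^k=p\,\sigma_i\varrho_{ik}a_i^k .
\]
So $\nabla f(y_i)=p\sigma_iy_i$, and $f(y_i)=\sigma_i$ by homogeneity. Thus each $\psi_i$ is a critical point of $\dotp Q\cdot$ on $\Aa$ with value $1$.

\paragraph{Nondegeneracy.}
For $t\in\RR^n$, put $H(t)=n^{p/2-1}\sum_b\prod_{k\neq b}t_k$ and $\bar t=n^{-1/2}\sum_kt_k$. There is $c_1=c_1(p)\in(0,1)$ such that, for $\varsigma=\pm1$,
\begin{equation}\label{eq:mac}
\varsigma H(t)\leq(1-c_1)\norm t^p+c_1(\varsigma\,\bar t^{\,p})_+ .
\end{equation}
To see this, take $\norm t=1$. If all the $t_k$ have the same strict sign, then $H(t)$ has the sign of $\bar t^{\,p}$, and Maclaurin's inequality gives $|H(t)|\leq|\bar t|^p\leq1$. In that case \eqref{eq:mac} holds for any $c_1$. In general $|H(t)|\leq1$, with equality only if the $|t_k|$ are equal and the $n$ products have the same sign. This forces all the $t_k$ to be equal. Hence $|H|\leq1-c_1$ on the remaining compact part of the sphere.

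Let $\psi=\varsigma x^{\otimes p}$, where $x$ is a unit vector whose normalized blocks belong to the nets. Put $t_i=(\dotp{a_i^k}{x^k})_k$, and let $I$ be the union of the $n$ exceptional index sets of the normalized blocks. Theorem~\ref{thm:golf}(iii) and \eqref{eq:bessel} give
\[
\dotp Q\psi\leq\sum_{i\in I}\varsigma\sigma_iH(t_i)+C\sqrt\ep,\qquad\sum_{i\in I}\norm{t_i}^2\leq1+\ep .
\]
We have $\varsigma\sigma_i\bar t_i^{\,p}=\dotp\psi{\bar\psi_i}$, where $\bar\psi_i=\sigma_i\bar y_i^{\otimes p}$ and $\bar y_i=n^{-1/2}(a_i^k)_k$. Also $\norm{\bar\psi_i-\psi_i}\lesssim\ep$. With $\bar\kappa=\max_i\dotp\psi{\bar\psi_i}_+$, inequalities \eqref{eq:mac} and \eqref{eq:kappa} yield
\[
\dotp Q\psi\leq1-c_1+c_1\bar\kappa^{1-2/p}+C\sqrt\ep\leq1-\frac{c_1}{12}\Delta(\psi)^2+C\sqrt\ep .
\]
This extends to all atoms by Lipschitz continuity. The atoms are $1$-separated by Lemma~\ref{lem:good}(c), so Lemma~\ref{lem:upgrade} applies for small $\ep$.

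\paragraph{Tangent spaces.}
An element $Y_i\in\Tt_i$ is the derivative of $y\mapsto y^{\otimes p}$ at $y_i$ in some direction $h\in\RR^d$. Write $h^k=\varrho_{ik}(\beta_ka_i^k+h_\perp^k)$ with $h^k_\perp\perp a_i^k$. Let $Y_i^b$ be the subtensor of $Y_i$ on the product of the blocks $k\neq b$. It lies in the corresponding space $\Tt_i$ of the general model, and
\[
\norm{Y_i^b}^2=\Big(\prod_{k\neq b}\varrho_{ik}^2\Big)\Big[\Big(\sum_{k\neq b}\beta_k\Big)^2+\sum_{k\neq b}\norm{h_\perp^k}^2\Big].
\]
Since $\sum_b(\sum_{k\neq b}\beta_k)^2\geq\norm\beta^2$, we get $\sum_b\norm{Y_i^b}^2\gtrsim\norm h^2\gtrsim\norm{Y_i}^2$. The $n$ subtensors occupy disjoint entries, so summing \eqref{eq:frame2} over $b$ proves \eqref{eq:frame}. Proposition~\ref{prop:stab} now completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion and outlooks}

Nuclear norm minimization identifies random tensor components, stably, up to a constant fraction of the parameter-counting limit. The rank $d^{p/2}$ is therefore no obstacle to robust identifiability, although it may well be one to efficient computation. We have not determined the sharp constant in the rank threshold, nor the correct logarithmic factor for completion. Our method also leaves open robust uniqueness for small random perturbations of arbitrary components, and against signed decompositions of much larger total weight.

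\appendix

\section{Concentration bounds}

The first lemma is a spherical form of the inequality of Maurey and Pisier \cite{Pi}.

\begin{lem}\label{lem:MP}
Let $a$ be uniform on a finite product of unit spheres, each in dimension at least $d$. Let $g$ be a standard Gaussian vector in the tangent space at $a$. For every Lipschitz map $F$ into a finite-dimensional normed space and every $s\geq1$,
\[
\M_s(\norm{F-\EE F})\lesssim d^{-1/2}\,\M_s(\norm{\partial F(a)[g]}).
\]
In particular, for real-valued Lipschitz functions $F_1,\dots,F_n$,
\begin{equation}\label{eq:max}
\M_s\big(\max_j|F_j-\EE F_j|\big)\lesssim\sqrt{\frac{s+\log n}d}\;\M_s\big(\max_j\norm{\partial F_j}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $a'$ be an independent copy of $a$. On each sphere, write $a'=a\cos\theta+h\sin\theta$, where $(a,h)$ is a uniform orthonormal pair independent of $\theta\in[0,\pi]$. Put $a(t)=a\cos(t\theta)+h\sin(t\theta)$ on each sphere. For every $t$, the pair $(a(t),\dot a(t))$ has the law of $(a,\theta h)$. The inequalities of Jensen and Minkowski give
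\[
\M_s(\norm{F-\EE F})\leq\M_s(\norm{F(a')-F(a)})\leq\M_s(\norm{\partial F(a)[\theta h]}).
\]
Given $a$, the blocks of $h$ are independent and symmetric. By the contraction principle we may replace every $\theta$ by $\pi$. Each block of $g$ is a block of $h$ times an independent radius of mean at least $\sqrt d/2$, so Jensen's inequality and the contraction principle give the first claim. For \eqref{eq:max}, condition on $a$ and use the standard bound on the maximum of $n$ Gaussian variables.
\end{proof}

When $F$ also depends on the sampled sets, we apply the lemma conditionally on them and then integrate.

Let $X$ be a centered Gaussian matrix with at most $n$ rows and columns, where $n\geq2$. Put $\sigma(X)^2=\max(\norm{\EE XX^\top},\norm{\EE X^\top X})$, and let $\upsilon(X)^2$ be the operator norm of the covariance matrix of its entries. We use two known bounds:
\begin{align}
\M_s(\norm X)&\lesssim\sqrt{s+\log n}\;\sigma(X),\label{eq:nck}\\
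\M_s(\norm X)&\lesssim\sigma(X)+\big(\log^{3/2}n+\sqrt s\big)\,\upsilon(X).\label{eq:bbvh}
\end{align}
The first is the noncommutative Khintchine inequality; see \cite{Tr}. The second is the bound $\EE\norm X\lesssim\sigma(X)+\upsilon(X)\log^{3/2}n$ of Bandeira, Boedihardjo and van Handel \cite{BBH}, combined with Gaussian concentration.

In the remaining appendices, $\Lambda$ denotes a power of $\log d$ whose exponent depends only on $p$ and may change from line to line.

\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

\paragraph{Proof of (a) and (c).}
The proof of Lemma~\ref{lem:gram} does not use Lemma~\ref{lem:good}. Apply \eqref{eq:rec} with $z=a$, for which $\nu_B=1$, $\norm{\partial z^k}\leq1$ and $\norm{A_\emptyset}=\sqrt r$. Induction on $|B|$ gives
\begin{equation}\label{eq:AB}
\M_s(\norm{A_B})\lesssim1+\sqrt{r/d^{|B|}}\qquad(r\leq D,\ s\leq\sqrt d).
\end{equation}
Markov's inequality and $\norm S^2\leq\sum_k\norm{A_{[p]\setminus k}}^2$ prove (a). Part (c) follows from concentration on the sphere and a union bound.

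\paragraph{Proof of (b).}
Matrix concentration alone loses logarithmic factors here. We remove them by interpolating in the number of points, in the spirit of the extrapolation argument of Bourgain and Tzafriri \cite{BT}. Let $s=\lceil\log^6d\rceil$.

First take $r=r_0=\lceil D/\sqrt d\rceil$, and split $G$ into $p^2$ parts $G^{bk}$ according to the modes. We have $G^{bb}=\Gamma_{[p]\setminus b}\otimes\Id$. By Lemma~\ref{lem:gram} and \eqref{eq:AB}, $\M_{2s}(\norm{G^{bb}})\lesssim d^{-1/4}$.

For $b\neq k$, the $(i,j)$ block of $G^{bk}$ is $\Gamma_{ij}\,a_j^b(a_i^k)^\top$, where $\Gamma=\Gamma_{[p]\setminus\{b,k\}}$. This is linear in $a^b$, which is independent of $\Gamma$ and $a^k$. By Jensen's inequality we may replace each $a_j^b$ by $g_j/\sqrt d$, with $g_j$ standard Gaussian, at the cost of a constant. For the resulting matrix $X$, the matrix $\EE_gX^\top X$ is block diagonal with blocks $(d_b/d)\sum_i\Gamma_{ij}^2a_i^k(a_i^k)^\top$. Also $\EE_gXX^\top=d^{-1}(\Gamma^2\circ A_{\{k\}}^\top A_{\{k\}})\otimes\Id$. By \eqref{eq:schur},
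\[
\sigma(X)\lesssim\norm\Gamma_{\max}\norm{A_{\{k\}}}+d^{-1/2}\norm{A_{[p]\setminus\{b,k\}}}\norm{A_{[p]\setminus b}}.
\]
We have $\M_{4s}(\norm\Gamma_{\max})\leq\Lambda d^{-(p-2)/2}$. So \eqref{eq:nck}, \eqref{eq:AB} and Cauchy--Schwarz give $\M_{2s}(\norm G)\leq\Lambda d^{-1/4}$ at $r=r_0$.

At $r=D$, the inequality $\norm G\leq\norm S^2+p$ and \eqref{eq:AB} give $\M_{2s}(\norm G)\lesssim1$.

Now put $f(r)=\EE\,\mathrm{tr}\,G^{2s}$. For $r\leq D$, the number $f(r)^{1/2s}$ lies between $\M_{2s}(\norm G)$ and twice this value. The entries of $G$ are polynomials with nonnegative coefficients in the coordinates of the points, and every monomial has nonnegative expectation. Group the terms of the trace by their number of distinct point indices. This gives
\[
f(r)=\sum_{j\leq2s}\beta_j\,r(r-1)\cdots(r-j+1),
\]
with coefficients $\beta_j\geq0$ that do not depend on $r$. Let $\tilde f(r)=\sum_j\beta_jr^j$. Then $f\leq\tilde f$, and $\tilde f\leq2^{2s}f$ for $r\geq4s$. For large $d$, the two cases above give
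\[
\tilde f(r_0)^{1/2s}\leq(r_0/D)^{1/3},\qquad\tilde f(D)^{1/2s}\lesssim1 .
\]
Choose $\theta\in(0,1)$ with $(r_0/D)^\theta=\delta$. For $r\leq\delta D$, H\"older's inequality gives
\[
f(r)\leq\tilde f(\delta D)\leq\tilde f(r_0)^\theta\tilde f(D)^{1-\theta}\leq(C\delta^{1/3})^{2s}.
\]
For $\delta$ small enough, Markov's inequality proves (b) with probability at least $1-e^{-2s}$.

\paragraph{Proof of (d).}
Fix $x$, $b$ and a mode $k_0\neq b$. The variables $Y_i=\prod_{k\neq b}\chi(t_{ik})^2$ are independent, and $Y_i\leq\tau^2t_{ik_0}^2$ because $p\geq3$. With $\xi=d/(8\tau^2)$,
\[
\EE e^{\xi Y_i}\leq1+\xi\,\EE\Big[e^{d\,t_{ik_0}^2/8}\prod_{k\neq b}t_{ik}^2\Big]\leq1+C\xi/D .
\]
Hence $\sum_iY_i\leq C\delta+\ep^2/4$, except with probability $\exp(-\ep^2d\log^2d/32)$. Take a union bound over a net of mesh $d^{-p}$, which has $e^{Cd\log d}$ points. The sum is $Cr$-Lipschitz in $x$, so passing from the net to $\Xx$ costs at most $C/d$. This proves (d) for $\delta$ small enough. \qed

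\section{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}

Put $L=[v]/\ep$ and
\[
\beta=\sqrt{\frac r{\rho D}}+\frac{\sqrt r}{\rho\,d^{p/2}}\lesssim(\log d)^{(1-\gamma)/2}.
\]
We bound the first quantity of the lemma by $\Lambda\beta$ and the other two by $\Lambda\beta L$. It then suffices to choose $\gamma$ so that $2\Lambda\beta\leq\ep^2$ for large $d$.

\paragraph{Operator norms.}
For a linear map $V$ on tensors, let $\norm V_{\rm col}=\max_\omega\norm{Ve_\omega}$, where the $e_\omega$ are the coordinate tensors. The matrix Bernstein inequality \cite{Tr} gives, for fixed $S$ and $V$,
\begin{equation}\label{eq:bern}
\M_q\big(\norm{S(R-\Id)V^*}\big)\lesssim\sqrt{\frac q\rho}\big(\norm S\norm V_{\rm col}+\norm S_{\rm col}\norm V\big)+\frac q\rho\norm S_{\rm col}\norm V_{\rm col}.
\end{equation}
By Lemma~\ref{lem:good}(c), on $\Gg$ we have
\[
\norm S_{\rm col}\leq\Lambda\sqrt{r/D},\qquad\norm{U_v^*}_{\rm col}\leq\Lambda\sqrt{r/D}\,\sqrt d\,\norm v_{\max}.
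\]
By (A2), $\EE_av=0$, so \eqref{eq:max} gives $\M_q(\norm v_{\max})\leq\Lambda L/\sqrt d$. Also $\M_q(\norm{U_v})\lesssim L$ by Proposition~\ref{prop:cancel}. Applying \eqref{eq:bern} with $V=S$ and with $V=U_v^*$ proves the two operator norm bounds.

\paragraph{The supremum norm.}
Let $W=S^*v$. By (A2), $\EE_aW=0$. Each entry of $W$ has a gradient of norm at most $\norm{U_v^*}_{\rm col}+\norm S_{\rm col}\norm{\partial v}$. So \eqref{eq:max} gives $\M_q(\norm W_{\max})\leq\Lambda L\sqrt r\,d^{-p/2}$. It remains to show that, for a fixed tensor $W$,
\begin{equation}\label{eq:sparse}
\M_q\big(\norm{(R-\Id)W}_\infty\big)\leq\Lambda\norm W_{\max}\big(\sqrt{d/\rho}+1/\rho\big).
\end{equation}
Bounds of this kind go back to \cite{NDT}. We include a short proof.

By symmetrization, we may replace $(R-\Id)W$ by the tensor $Y$ obtained by attaching independent random signs to the entries of $RW$. Let $F$ be the largest Euclidean norm of a fibre of $RW$, that is, of a line of entries parallel to an axis. Binomial tail bounds give $\M_q(F)\lesssim\norm W_{\max}\sqrt{\rho d+q}/\rho$.

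Call a unit vector \emph{flat} if its nonzero coordinates have equal absolute values. Sorting the coordinates and summing by parts shows that every unit vector lies in $C\sqrt{\log d}$ times the convex hull of the flat vectors. So it suffices to bound $Y(x)$ for flat $x^1,\dots,x^p$. There are at most $(2d+1)^{ps}$ such tuples whose largest support has size $s$. For each of them, $Y(x)$ is a sum of independent signs whose squared coefficients add up to at most $F^2/s$. Given $R$, it therefore exceeds $tF$ in absolute value with probability at most $2e^{-st^2/2}$. A union bound over the tuples and over $s$ proves \eqref{eq:sparse}. \qed

\end{document}
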